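\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sd}{\mathfrak{S}_d}
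\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Ord}{\mathrm{Ord}}

\begin{document}
\title{Singularities of Hilbert schemes of at most nine points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the normalization of the smoothable
component of the Hilbert scheme of $d\leq 9$ points in $\PP^n$ is locally
factorial and has rational Gorenstein singularities, for every $n$. The bound
is sharp: for $d\geq 10$ and $n\geq 5$ the normalization is not
$\mathbf{Q}$-Gorenstein. We also show that for $n\geq 3$ the normalized
isospectral Hilbert scheme has rational singularities if and only if
$d\leq 6$. The proofs bound discrepancies by means of affine Springer fibers.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fogarty \cite{Fog} proved that Hilbert schemes of the plane are smooth, and
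Skjelnes--Smith \cite{SS} determined all the smooth Hilbert schemes of $\PP^n$.
The next question is which Hilbert schemes, or which of their components, are
mildly singular. Ramkumar \cite{Ram} showed that the components are normal and
Cohen--Macaulay when there are two Borel-fixed points, by computing local
equations at those points. Such computations soon become impractical, even for
a constant Hilbert polynomial $d$. In that case the lexicographic component is
the \emph{smoothable component}, the closure of the locus of $d$ distinct
points. It is the only component when $d\leq 7$ \cite{CEVV}.

Haiman conjectured that the isospectral Hilbert scheme, a finite cover of the
smoothable component, is normal and Cohen--Macaulay in every dimension
\cite[Conjecture 5.2.1]{Hai}. This would give the same properties for the
component itself. Beyond surfaces there are few positive results. Katz
\cite{Katz} described the singularities of $\Hilb^4(\PP^3)$, and Hu \cite{Hu}
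proved that $\Hilb^d(\PP^3)$ is normal and Gorenstein for $d\leq 7$, with
rational singularities for $d\leq 6$. In the other direction, Ercan \cite{Erc}
showed that the isospectral scheme of ten points in $\Af^5$ is not normal, and
Ga\l\k{a}zka--Micha\l ek \cite{GM} showed that the smoothable component of
$\Hilb^{10}(\Af^9)$ is not Gorenstein. Lee \cite{Lee} had earlier claimed a
non-Cohen--Macaulay point for nine points in $\Af^8$, but a gap in that proof
is reported in \cite{GM}.

We show that, after normalization, the smoothable component is mildly singular
in every dimension for up to nine points.

\begin{customthm}{A}\label{thmA}
Let $\operatorname{char}(\kk)=0$, let $n,d\geq 2$, and let $Y$ be the
normalization of the smoothable component of $\Hilb^d(\PP^n)$.
\begin{enumerate}
\item[(i)] If $d\leq 9$, then $Y$ is locally factorial and has canonical
singularities. In particular, $Y$ is Cohen--Macaulay and Gorenstein, and it has
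rational singularities.
\item[(ii)] If $d\geq 10$ and $n\geq 5$, then no positive multiple of $K_Y$ is
Cartier.
\end{enumerate}
\end{customthm}

For the isospectral scheme the threshold is different, and we determine it in
every dimension greater than two.

\begin{customthm}{B}\label{thmB}
Let $\operatorname{char}(\kk)=0$, $n\geq 3$ and $d\geq2$. The normalization of
the isospectral Hilbert scheme of $d$ points in $\Af^n$ has rational
singularities if and only if $d\leq 6$. In that case it is Gorenstein.
\end{customthm}

We do not prove that the smoothable component is itself normal for $d\leq 9$.
Theorem~\ref{thmA} shows that this is the only remaining issue: in this range
the component is normal if and only if it is Cohen--Macaulay, and it then has
all the properties in (i). See Corollary~\ref{equiv}.

The proofs use no local equations. An arc of configurations of $d$ points
generates a subalgebra of finite colength in $\kk[\![t]\!]^d$. By the work of
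Ein--Lazarsfeld--Musta\c{t}\u{a} \cite{ELM}, discrepancies are then controlled
by the dimension of the variety of subalgebras of colength $e$, a quantity that
does not involve $n$. Our main estimate, Theorem~\ref{orders}, says that this
dimension is less than $2e$ for $d\leq 10$ and less than $e$ for $d\leq 6$. We
obtain it by placing the subalgebras in the affine Springer fibers of
Kazhdan--Lusztig \cite{KL}. The resulting count of roots is modelled on the
dimension formula of Goresky--Kottwitz--MacPherson \cite{GKM}. The arithmetic
counterpart, counting subrings of $\mathbf{Z}^d$, was carried out for $d\leq 5$
by Kaplan--Marcinek--Takloo-Bighash \cite{KMT}, and lower bounds for larger $d$
go back to Brakenhoff \cite{Bra}.

Two further ingredients have precedents. The absence of unexpected divisors for
$d\leq 9$ follows from Ercan's theorem that the isospectral scheme is then
regular in codimension one \cite{Erc}; we include a short proof in
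Section~\ref{secdiv}. The divisor responsible for Theorem~\ref{thmA}(ii) comes
from Ga\l\k{a}zka--Keneshlou--\v{S}ivic \cite{GKS}. It is the one used in
\cite{Erc} and \cite{GM}, and its valuation is identified in \cite{Erc}.

\section{Preliminaries}
In this section we set up notation and express discrepancies on the Hilbert
scheme in terms of an ideal in a polynomial ring.

\subsection{Notation}
The field $\kk$ is algebraically closed of characteristic zero, $n,d\geq 2$,
and $S=\kk[x_1,\dots,x_n]$ with $\mm=(x_1,\dots,x_n)$. A finite subscheme of
$\PP^n$ misses some hyperplane, so it is enough to work in $\Af^n$. Let
$H=H_{d,n}$ be the smoothable component of $\Hilb^d(\Af^n)$ with its reduced
structure. Let $\LL$ be the determinant of the tautological bundle, whose fiber
at $[I]$ is $S/I$.

Put $P=(\Af^n)^d$. The \emph{isospectral Hilbert scheme} $X=X_{d,n}$ is the
closure in $P\times H$ of the graph of the natural map $P\dashrightarrow H$. It
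lies in the fiber product of $P$ and $H$ over $P/\Sd$, so it is finite over $H$
and proper and birational over $P$. We write $\Ht$ and $\Xt$ for the
normalizations, and $q\colon\Xt\to\Ht=\Xt/\Sd$ for the quotient map.

Let $J\subseteq\kk[P]$ be the ideal generated by the determinants
$\det(f_a(p_b))$, where $f_1,\dots,f_d\in S$ and $(p_1,\dots,p_d)\in P$.
Evaluation at the $d$ points maps the tautological bundle on $\Xt$ to $\OO^d$.
Since $S$ generates this bundle, the determinant of evaluation is an isomorphism
\[
\delta\colon q^*\LL\xrightarrow{\ \sim\ }J\OO_{\Xt}.
\]

Let $H^\circ\subseteq H$ be the open set of subschemes supported on at least
$d-1$ points, and let $X^\circ$ and $P^\circ$ be the corresponding open sets.
Their structure is given by the case of two points. Namely, $H^\circ$ is
smooth, and $X^\circ$ is the blowup of $P^\circ$ along the pairwise diagonals,
which are disjoint and smooth of codimension $n$. If $E=\sum E_{ij}$ is the
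exceptional divisor, then $J\OO_{X^\circ}=\OO(-E)$, and $E$ is the ramification
divisor of $X^\circ\to H^\circ$. All units on $X^\circ$ are constant.

\begin{lemma}\label{pic}
The group $\Pic(H^\circ)$ is generated by $\LL$, and
$\omega_{H^\circ}\simeq\LL^{2-n}$.
\end{lemma}
\begin{proof}
A line bundle on $H^\circ$ is determined by its $\Sd$-equivariant pullback.
The group $\Pic(X^\circ)$ is free on the $E_{ij}$ and units are constant. Hence
an equivariant line bundle on $X^\circ$ is either $q^*\LL^k$ or its twist by the
sign character. The twist is not a pullback, because the transposition $(ij)$
acts by $-1$ on its fibers along $E_{ij}$. Finally,
$q^*\omega_{H^\circ}=\omega_{X^\circ}(-E)\simeq\OO((n-2)E)$.
\end{proof}

The next lemma lets us pass to larger $d$ and $n$.

\begin{lemma}\label{enlarge}
Let $d'\leq d$ and $n'\leq n$. There is a variety with a smooth surjective
morphism to $\Ht_{d',n'}$ and an \'etale morphism to $\Ht_{d,n}$. The same
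holds for $\Xt$.
\end{lemma}
\begin{proof}
A subscheme of $\Af^n$ that projects isomorphically to a subscheme of
$\Af^{n'}$ is the graph of $n-n'$ functions on its image. So an open subset of
$H_{d',n}$ is a vector bundle over $H_{d',n'}$. Adjoining $d-d'$ ordered
distinct points outside the support gives an \'etale morphism to $H_{d,n}$.
Both constructions apply equally to $X$, and normalization commutes with smooth
base change.
\end{proof}

\subsection{Discrepancies}
We follow \cite{KM}. For a divisorial valuation $v$ over a normal variety $Z$
with $K_Z$ Cartier, $A_Z(v)$ denotes the log discrepancy, that is, the
discrepancy plus one. It is an integer. We use the following theorem of Elkik
\cite[Theorem 5.22, Corollary 5.24]{KM}: such a variety has rational
singularities if and only if it is canonical, that is, $A_Z(v)>0$ for all $v$.
It is then Cohen--Macaulay, and hence Gorenstein.

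By Lemma~\ref{pic}, the bundle $\omega\otimes\LL^{n-2}$ has a nowhere vanishing
section $s$ on $H^\circ$. Let $B$ be the divisor of $s$ on $\Ht$. It is a Weil
divisor supported outside $H^\circ$, and
\begin{equation}\label{canonical}
\OO(K_{\Ht})\simeq\OO(B)\otimes\LL^{2-n}.
\end{equation}
Given a divisorial valuation $w$ over $\Ht$, choose a generator $\ell$ of $\LL$
at its center and put
\[
a(w)=1+\ord_w(s/\ell^{n-2}),
\]
where $s/\ell^{n-2}$ is regarded as a rational top form. If $w$ is a prime
divisor on $\Ht$, then $a(w)-1$ is its coefficient in $B$. If $B=0$, then
$a(w)=A_{\Ht}(w)$ for every $w$.

\begin{lemma}\label{discrepancy}
Let $v$ be a divisorial valuation of $\kk(P)$ lying over $w$, with ramification
index $r$. Then
\[
r\,a(w)=A_P(v)-(n-2)\,v(J).
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the standard volume form on $P$. Both $q^*s$ and
$\Omega\otimes\delta^{-1}(1)^{n-2}$ are rational sections of
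$\omega_{X^\circ}\otimes q^*\LL^{n-2}$ with divisor $E$, so they agree up to a
constant. Thus $q^*(s/\ell^{n-2})$ is a constant multiple of
$\Omega/\delta(\ell)^{n-2}$. Now use $v(\delta(\ell))=v(J)$ and the Hurwitz
formula $1+\ord_v(q^*\eta)=r(1+\ord_w\eta)$ for top forms $\eta$.
\end{proof}

\subsection{Arcs and orders}
Let $R=\kk[\![t]\!]$. An \emph{order} is an $R$-subalgebra
$\Lambda\subseteq R^d$ of finite colength. Those of colength $e$ contain
$t^eR^d$, and they form a closed subset $\Ord_e$ of a Grassmannian of
$R^d/t^eR^d$.

\begin{lemma}\label{arcs}
Let $v$ be a divisorial valuation over $P$ with $e=v(J)\geq1$. Then
$A_P(v)\geq ne-\dim\Ord_e$.
\end{lemma}
\begin{proof}
Let $C$ be the set of arcs in $P$ along which $J$ has order $e$. By
\cite[Theorem 2.1]{ELM}, the arcs that meet the divisor $v$ transversally at a
general point, on a log resolution of $J$, give a subset of $C$ of codimension
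$A_P(v)$ in the arc space of $P$. So $A_P(v)\geq\operatorname{codim}C$.

An arc in $P$ is a tuple $(y_1,\dots,y_n)$ of elements of $R^d$. Let $\Lambda$
be the $R$-algebra they generate. The pullback of $J$ is generated by the
determinants of $d$-tuples of elements of $\Lambda$, so its order is the
colength of $\Lambda$. For $N>e$, the image of $C$ modulo $t^N$ therefore lies
in the union of the spaces $(\Lambda/t^NR^d)^n$ with $\Lambda\in\Ord_e$. Each
of these has codimension $ne$.
\end{proof}

\section{Classifying divisors}\label{secdiv}
In this section we show that $B=0$ when $d\leq 9$.

\begin{proposition}\label{punctual}
If $3\leq d\leq 9$, the subschemes of $\Af^n$ of length $d$ supported at the
origin form a family of dimension at most $n(d-1)-2$.
\end{proposition}
\begin{proof}
A subscheme of embedding dimension $n'$ is a graph over one of the coordinate
subspaces $\Af^{n'}$, and the graph depends on $(n-n')(d-1)$ parameters. So we
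may assume that $I\subseteq\mm^2$, allowing now $n=1$. For $n\leq 3$ and
$d\leq 11$ the punctual Hilbert scheme is irreducible of dimension $(n-1)(d-1)$
by \cite{Bri} and \cite[Theorem 1.3]{JK}, which gives the bound.

Let $n\geq 4$. Write $d=1+n+r$, so that $r\leq 8-n$, and put
$Q=\binom{n+1}{2}$. Let $(1,n,h_2,h_3,\dots)$ be the local Hilbert function of
$S/I$. We must bound the dimension by $n^2+nr-2$.

If $h_3=0$, the family is a Grassmannian of dimension $r(Q-r)$. For
$n=4,5,6,7,8$ the largest values of $r(Q-n-r)$ are $9,21,26,20,0$, and each is
at most $n^2-2$.

Suppose $h_3\neq0$, so that $h_2\leq 3$. The ideal $I+\mm^3$ corresponds by
apolarity to an $h_2$-dimensional space of quadrics, which contains the partial
derivatives of a nonzero cubic form. If these span a space of dimension $k$,
the cubic is a form in $k$ variables. Up to scalars, such cubics have $n-1$,
$2n-1$, $3n$ parameters for $k=1,2,3$, and completing the space of quadrics
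takes $(h_2-k)(Q-h_2)$ more. Since $Q-h_2\geq n+1$, the ideal $I+\mm^3$ depends
on at most $n-1+(h_2-1)(Q-h_2)$ parameters.

We descend from $I+\mm^3$ to $I$ in $r-h_2$ steps, each of which replaces an
ideal $I'$ by the preimage of a hyperplane in $I'/\mm I'$. Let $h'$ be the
Hilbert function of $S/I'$. If $h_2\leq2$, Macaulay's bound shows that the ideal
of initial forms of $I'$ has at most $h'_j-h'_{j+1}$ generators of degree $j+1$
for $j\geq2$. So $I'$ has at most $Q$ generators, and the family has dimension
at most $n-1+(r-1)(Q-1)$. We need $(r-1)(Q-1-n)\leq n^2-1$. Here $n$ is $4$,
$5$ or $6$, and the left side is at most $15$, $18$ or $14$ respectively.

If $h_2=3$, then $n=r=4$ and there is a single step. By Macaulay's bound,
$I+\mm^3$ has at most $7+4$ generators. The dimension is at most
$17+10\leq 30$.
\end{proof}

\begin{corollary}\label{nodivisor}
The points of $H\setminus H^\circ$ whose connected components all have length
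at most $9$ form a subset of codimension at least two in $H$.
\end{corollary}
\begin{proof}
Counting the position of its support, a connected subscheme of length $l$ has
$nl$ parameters if $l=1$, has $nl-1$ if $l=2$, and has at most $nl-2$ if
$3\leq l\leq9$. A point outside $H^\circ$ has a component of length at least
three, or two components of length two.
\end{proof}

\section{Families of orders}
This section contains our main estimate.

\begin{theorem}\label{orders}
Let $e\geq1$. If $d\leq10$, then $\dim\Ord_e<2e$. If $d\leq6$, then
$\dim\Ord_e<e$.
\end{theorem}

Put $m=d-1$ and index the coordinates of $R^d$ by $0,\dots,m$. We attach two
invariants to an order $\Lambda$ of colength $e$. The first is the sequence
$\mu=(\mu_0\leq\dots\leq\mu_m)$ with
$R^d/\Lambda\simeq\bigoplus R/t^{\mu_i}$. It has sum $e$, and $\mu_0=0$ because
$1\in\Lambda$. The second consists of the numbers
\[
\nu_{ij}=\min_{y\in\Lambda}\ \ord_t(y_i-y_j),\qquad i\neq j,
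\]
which satisfy $\nu_{ij}\geq\min(\nu_{ik},\nu_{kj})$. These invariants divide
$\Ord_e$ into finitely many locally closed subsets $\Ord_{\mu,\nu}$. Every
member of $\Ord_{\mu,\nu}$ lies in
\[
\Lambda_\nu=\{y\in R^d:\ord_t(y_i-y_j)\geq\nu_{ij}\text{ for all }i\neq j\}.
\]
For $j\geq1$ put $\beta_j=\max_{i<j}\nu_{ij}$. Once $y_0,\dots,y_{j-1}$ satisfy
the conditions above, those on $y_j$ amount to one congruence modulo
$t^{\beta_j}$. So $\Lambda_\nu$ has colength $\sum\beta_j$. In particular, this
sum does not depend on the numbering of the coordinates.

\begin{proposition}\label{springer}
Suppose $\Ord_{\mu,\nu}$ is nonempty. The coordinates can be renumbered so that
$\beta_j\leq\mu_j$ for all $j\geq1$ and
\[
\dim\Ord_{\mu,\nu}\leq
\sum_{0\leq i<j\leq m}\min(\nu_{ij},\,\mu_j-\mu_i)-\sum_{j=1}^m\beta_j.
\]
\end{proposition}
\begin{proof}
Let $\Gr^\mu$ be the variety of lattices $L\subseteq R^d$ with
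$R^d/L\simeq\bigoplus R/t^{\mu_i}$. It is a single orbit of $\GL_d(R)$. For
$y\in R^d$, viewed as a diagonal matrix, let $\Gr^\mu_y\subseteq\Gr^\mu$ be the
subscheme defined by $yL\subseteq L$.

We first show that one of these subschemes is large. Consider the lattices
$L=u\Lambda$ with $u\in(R^\times)^d$ and $\Lambda\in\Ord_{\mu,\nu}$. The order
is recovered as $\{y:yL\subseteq L\}$, and $(R^\times)^d/\Lambda^\times$ has
dimension $e$. So these lattices form a constructible subset of $\Gr^\mu$ of
dimension $\dim\Ord_{\mu,\nu}+e$. Fix $N\gg0$ and consider the pairs $(L,y)$
with $L=u\Lambda$, $y\in\Lambda/t^NR^d$ and
\begin{equation}\label{generic}
\ord_t(y_i-y_j)=\nu_{ij}\quad\text{for all }i\neq j.
\end{equation}
A general element of $\Lambda$ satisfies \eqref{generic}, so the pairs form a
set of dimension $\dim\Ord_{\mu,\nu}+dN$. The element $y$ lies in
$\Lambda_\nu/t^NR^d$, which has dimension $dN-\sum\beta_j$. Hence there is a
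pair $(L,y)$ with
\begin{equation}\label{fiber}
\dim\Ord_{\mu,\nu}+\sum\beta_j\leq\dim T_L\Gr^\mu_y.
\end{equation}

Next we compute this tangent space. Let $\mathfrak g=\mathfrak{gl}_d(R)$, so
that $T_L\Gr^\mu=\mathfrak g/(\mathfrak g\cap\End L)$. The subspace
$T_L\Gr^\mu_y$ is the kernel of the endomorphism $[y,-]$, and it has the same
dimension as the cokernel. By \eqref{generic},
\[
[y,\mathfrak g]=\mathfrak a:=\bigoplus_{i\neq j}t^{\nu_{ij}}R\,e_{ij},
\]
where the $e_{ij}$ are the matrix units. Thus $\dim T_L\Gr^\mu_y=\phi(L)$,
where for any $L'\in\Gr^\mu$ we set
\[
\phi(L')=\dim\operatorname{coker}(\mathfrak a\to T_{L'}\Gr^\mu).
\]
The function $\phi$ is upper semicontinuous. It is invariant under the diagonal
torus of $\GL_d(\kk)$ and under the substitutions $t\mapsto ct$, because
$\mathfrak a$ is, even though $y$ need not be.

Write $L=g(t)\,t^\mu R^d$ with $g\in\GL_d(R)$. Letting $c\to0$ specializes $L$
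to $g(0)\,t^\mu R^d$. This point lies in the orbit $\GL_d(\kk)\,t^\mu R^d$,
which is a partial flag variety. A general one-parameter subgroup of the
diagonal torus specializes it further to $\bigoplus t^{\lambda_i}R$, where
$\lambda$ is a permutation of $\mu$. Renumber the coordinates so that
$\lambda=\mu$. At this last point the tangent space to $\Gr^\mu$ is
$\bigoplus_{i<j}(R/t^{\mu_j-\mu_i})\,e_{ji}$. Therefore
\[
\phi(L)\leq\sum_{i<j}\min(\nu_{ij},\,\mu_j-\mu_i).
\]
Together with \eqref{fiber}, this proves the inequality.

It remains to see that $\nu_{ij}\leq\mu_j$ for $i<j$. The projection
$M\subseteq R^2$ of $L=u\Lambda$ to the coordinates $i,j$ has
$R^2/M\simeq R/t^{\nu_{ij}}$. The same two specializations take $M$ to
$t^{\nu_{ij}}R\oplus R$ or to $R\oplus t^{\nu_{ij}}R$. Containment is a closed
condition, so this limit contains $t^{\mu_i}R\oplus t^{\mu_j}R$. Hence
$\nu_{ij}\leq\max(\mu_i,\mu_j)=\mu_j$.
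\end{proof}

\begin{corollary}\label{clean}
With the numbering of Proposition~\ref{springer},
\[
\dim\Ord_{\mu,\nu}\leq\sum_{1\leq i<j\leq m}\min(\beta_i,\beta_j,\mu_j-\mu_i)
\leq\sum_{1\leq i<j\leq m}\min(\mu_i,\mu_j-\mu_i)=:G(\mu).
\]
\end{corollary}
\begin{proof}
Fix $j\geq1$. For $1\leq r\leq\beta_j$, let $C_r$ be the set of $i<j$ with
$\nu_{ij}\geq r$ and $\mu_j-\mu_i\geq r$. Then
\[
\sum_{i<j}\min(\nu_{ij},\mu_j-\mu_i)-\beta_j=\sum_{r=1}^{\beta_j}(|C_r|-1).
\]
If $i'<i$ both lie in $C_r$, then $\nu_{i'i}\geq r$, so $i\geq1$ and
$\beta_i\geq r$. Thus $|C_r|-1$ is at most the number of $1\leq i<j$ with
$\min(\beta_i,\mu_j-\mu_i)\geq r$. Summing over $r$ and $j$ gives the first
inequality. The second follows from $\beta_i\leq\mu_i$.
\end{proof}

We bound $G(\mu)$ by averaging over sequences whose ratios are powers of two.

\begin{lemma}\label{dyadic}
Let $0\leq\mu_1\leq\dots\leq\mu_m$ have sum $e>0$.
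\begin{enumerate}
\item[(i)] If $m\leq9$, then $G(\mu)<2e$.
\item[(ii)] If $m\leq5$, then $G(\mu)\leq e$, and equality forces
$(\mu_1,\dots,\mu_m)=(b,b,2b,2b,4b)$ for some $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta\in[1,2)$ and $x>0$, let $x^\theta$ be the unique number in $[x,2x)$
of the form $2^k\theta$ with $k\in\mathbf Z$. Put $0^\theta=0$. For
$0\leq x\leq y$ we have $x^\theta<y^\theta$ if and only if $x^\theta<y$. Hence
\[
\int_1^2x^\theta\,\frac{d\theta}{\theta}=x,\qquad
\int_{\{\theta\,:\,x^\theta<y^\theta\}}x^\theta\,\frac{d\theta}{\theta}
=\min(x,y-x).
\]
For $k\geq0$, let $a_k$ be the number of $i$ with
$\mu_i^\theta=2^{-k}\mu_m^\theta$, and let $A_k=a_0+\dots+a_{k-1}$. These
numbers depend on $\theta$, and $a_0\geq1$. For any constant $c$ we get
\[
G(\mu)-ce=\int_1^2\mu_m^\theta\,\Sigma(\theta)\,\frac{d\theta}{\theta},
\qquad\text{where }\ \Sigma(\theta)=\sum_{k\geq0}2^{-k}a_k(A_k-c).
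\]
Take $c=2$ in case (i) and $c=1$ in case (ii), and define $F$ by the table
\[
\begin{array}{c|ccccccccc}
A&1&2&3&4&5&6&7&8&9\\\hline
F(A)\text{ in case (i)}&5/2&6&9&11&12&12&10&6&0\\
F(A)\text{ in case (ii)}&2&7/2&4&3&0&&&&
\end{array}
\]
By inspection, whenever $a\geq0$ and both $A$ and $A+a$ are in the table,
\begin{equation}\label{potential}
a(A-c)\leq F(A)-\tfrac12F(A+a).
\end{equation}
Applying this to the terms with $k\geq1$ and telescoping, we obtain
$\Sigma(\theta)\leq-ca_0+\frac12F(a_0)$.

In case (i) the right side is always negative. In case (ii) it is at most zero,
and it vanishes only for $a_0=1$. Moreover, in case (ii) equality holds in
\eqref{potential} at $A=1$ only for $a=2$, and at $A=3$ only for $a=2$. So
$G(\mu)=e$ forces $(a_0,a_1,a_2)=(1,2,2)$ for almost every $\theta$.
Integrating the $\mu_i^\theta$ then gives $\mu=(b,b,2b,2b,4b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
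By Corollary~\ref{clean} and Lemma~\ref{dyadic}, we only have to exclude the
case where $d=6$, $(\mu_1,\dots,\mu_5)=(b,b,2b,2b,4b)$ and
$\dim\Ord_{\mu,\nu}=e=10b$. In that case the two sums in
Corollary~\ref{clean} agree term by term. The terms with $j=5$ give
$\beta_i=\mu_i$ for $i\leq4$ and $\beta_5\geq2b$. So every
$\Lambda\in\Ord_{\mu,\nu}$ has colength $l=e-\sum\beta_j\leq2b$ in
$\Lambda_\nu$.

Now $\Lambda$ is determined by its image in $\Lambda_\nu/(R\cdot1)$, which is
free of rank five. By Hermite normal form, the sublattices of colength $l$ in a
free module of rank five form a variety of dimension $4l$. Since
$4l\leq8b<10b$, we have a contradiction.
\end{proof}

\section{Proof of the main theorem}
We now prove Theorem~\ref{thmA}. As noted above, we may replace $Y$ by $\Ht$.
Lemmas~\ref{discrepancy} and~\ref{arcs} give
$r\,a(w)\geq2e-\dim\Ord_e$ when $e=v(J)\geq1$, while $r\,a(w)=A_P(v)>0$ when
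$v(J)=0$. By Theorem~\ref{orders},
\begin{equation}\label{positive}
a(w)>0\quad\text{for every divisorial valuation $w$ over $\Ht$, if }d\leq10.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA} (i)]
By Corollary~\ref{nodivisor}, the complement of $H^\circ$ in $\Ht$ has
codimension at least two. So $B=0$, and by Lemma~\ref{pic} the class group of
$\Ht$ is generated by the line bundle $\LL$. Thus $\Ht$ is locally factorial,
and $\OO(K_{\Ht})\simeq\LL^{2-n}$. Its log discrepancies are the numbers
$a(w)$, which are positive by \eqref{positive}. Hence $\Ht$ is canonical, and
Elkik's theorem gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} (ii)]
By Lemma~\ref{enlarge} we may assume $d=10$ and $n=5$. By \eqref{canonical} we
must show that $B$ is not $\mathbf Q$-Cartier. The divisor $B$ is effective by
\eqref{positive}. By Corollary~\ref{nodivisor}, its support lies over the locus
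of subschemes supported at a single point.

We first exhibit a component of $B$. Let $Z$ be the family of homogeneous
ideals with Hilbert function $(1,5,4)$, a Grassmannian of dimension $44$. All
its members are smoothable \cite[Proposition 4.2]{GKS}. Let $U\subseteq H$ be
the open set where $S_{\leq1}\to S/I$ is injective and $S_{\leq2}\to S/I$ is
surjective; it contains $Z$. The scaling action on $U$ extends to a morphism
$\Af^1\times U\to U$. At $0$, this morphism sends $I$ to its ideal of top
degree forms, and so it retracts $U$ onto $Z$. The morphism lifts to the
normalization $\widetilde U$. Let $\rho\colon\widetilde U\to\widetilde U$ be
its value at $0$.

Let $D\subseteq\Ht$ be the closure of the union of the translates of
$\rho(\widetilde U)$. It is irreducible of dimension $44+5=49$, so it is a
prime divisor. Its general point is the limit as $t\to0$ of $p+t\Gamma$, for a
general point $p$ and a general configuration $\Gamma$. Thus $D$ is the center
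of the valuation $v$ given by order of vanishing along the small diagonal of
$P$. No nontrivial permutation acts trivially on the corresponding exceptional
divisor $\Af^5\times\PP^{44}$, so $v$ is unramified over $D$. We have
$A_P(v)=45$. Also $v(J)=0+5\cdot1+4\cdot2=13$, the least total degree of ten
distinct monomials. By Lemma~\ref{discrepancy}, the coefficient of $D$ in $B$
is $45-3\cdot13-1=5$.

Now consider, for $c=(c_1,\dots,c_4)\in\Af^4$, the ideals
\[
I_c=(x_ix_j:1\leq i<j\leq5)+(x_5^2)+(x_i^2(x_i-c_i):1\leq i\leq4).
\]
Each quotient has the basis $1,x_1,\dots,x_5,x_1^2,\dots,x_4^2$. Replacing each
factor $x_i^2$ by $x_i(x_i-\epsilon)$ deforms it, for general $c$, to ten
distinct points on the coordinate axes. So the $I_c$ form a four-dimensional
family in $U$, and only $I_0$ is supported at a single point.

Let $W\subseteq\widetilde U$ be an irreducible component of the preimage of
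this family that maps onto it. The finitely many points of $W$ over $I_0$ are
fixed by scaling, so they lie in $\rho(\widetilde U)\subseteq D$. Therefore the
support of $B$ meets the fourfold $W$ in a nonempty finite set. By Krull's
principal ideal theorem, this is impossible for an effective
$\mathbf Q$-Cartier divisor.
\end{proof}

We record two consequences.

\begin{corollary}\label{equiv}
Let $d\leq9$. At any point of $H$ the following are equivalent: $H$ satisfies
Serre's condition $S_2$; it is normal; it is Cohen--Macaulay; it is factorial
with rational Gorenstein singularities.
\end{corollary}
\begin{proof}
By Corollary~\ref{nodivisor}, $H$ is regular in codimension one. Apply Serre's
criterion and Theorem~\ref{thmA}(i).
\end{proof}

\begin{corollary}
If $d\leq9$, then $H^i(\Ht,\LL^k)=0$ for all $i>0$ and $k\geq2-n$.
\end{corollary}
\begin{proof}
The morphism $\Ht\to P/\Sd$ is projective and birational with affine target,
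and $\LL$ is globally generated. Since $\Ht$ is canonical and
$\LL^k\simeq\omega_{\Ht}\otimes\LL^{k+n-2}$, the relative Kawamata--Viehweg
vanishing theorem applies.
\end{proof}

\section{The isospectral Hilbert scheme}
In this section we use the second bound of Theorem~\ref{orders}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose first that $d\leq9$. By Corollary~\ref{nodivisor}, the complement of
$X^\circ$ in $\Xt$ has codimension at least two. So the closure of $E$ is the
Cartier divisor defined by $J\OO_{\Xt}$, and the relative canonical divisor of
$\Xt\to P$ is $n-1$ times this divisor. Thus $K_{\Xt}$ is Cartier and
\begin{equation}\label{iso}
A_{\Xt}(v)=A_P(v)-(n-1)\,v(J).
\end{equation}

Let $d\leq6$. If $v(J)=0$, then \eqref{iso} is positive. If $e=v(J)\geq1$, then
Lemma~\ref{arcs} and Theorem~\ref{orders} give
$A_{\Xt}(v)\geq e-\dim\Ord_e>0$. By Elkik's theorem, $\Xt$ has rational
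Gorenstein singularities.

For the converse, Lemma~\ref{enlarge} reduces us to $d=7$ and $n=3$. Let $v$ be
the order of vanishing along the small diagonal. Then $A_P(v)=18$ and
$v(J)=0+3\cdot1+3\cdot2=9$, so $A_{\Xt}(v)=0$ by \eqref{iso}. Hence $\Xt$ is
not canonical. Since $K_{\Xt}$ is Cartier, its singularities are not rational.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bra} J. Brakenhoff, \emph{Counting problems for number rings},
Ph.D. thesis, Leiden, 2009.
\bibitem{Bri} J. Brian\c{c}on, \emph{Description de
$\Hilb^n\mathbf{C}\{x,y\}$}, Invent. Math. \textbf{41} (1977).
\bibitem{CEVV} D. Cartwright, D. Erman, M. Velasco and B. Viray,
\emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3} (2009).
\bibitem{ELM} L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a},
\emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004).
\bibitem{Erc} E. Ercan, \emph{Counterexamples to Haiman's conjectures in every
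dimension greater than two}, arXiv:2611.41207.
\bibitem{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface},
Amer. J. Math. \textbf{90} (1968).
\bibitem{GKS} M. Ga\l\k{a}zka, H. Keneshlou and K. \v{S}ivic,
\emph{Components of Hilbert schemes of low degree and smoothable algebras},
arXiv:2512.09428.
\bibitem{GM} M. Ga\l\k{a}zka and M. Micha\l ek, \emph{Non-Gorenstein
singularities of the smoothable component of the Hilbert scheme},
arXiv:2612.28277.
\bibitem{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Purity of
equivalued affine Springer fibers}, Represent. Theory \textbf{10} (2006).
\bibitem{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald
positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).
\bibitem{Hu} X. Hu, \emph{On singular Hilbert schemes of points: local
structures and tautological sheaves}, arXiv:2101.05236.
\bibitem{JK} J. Jelisiejew and H. Keneshlou, \emph{On construction of
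$k$-regular maps to Grassmannians via algebras of socle dimension two},
arXiv:2112.14106.
\bibitem{KMT} N. Kaplan, J. Marcinek and R. Takloo-Bighash, \emph{Distribution
of orders in number fields}, Res. Math. Sci. \textbf{2} (2015).
\bibitem{Katz} S. Katz, \emph{The desingularization of $\Hilb^4\PP^3$ and its
Betti numbers}, in Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994.
\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine
flag manifolds}, Israel J. Math. \textbf{62} (1988).
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.
\bibitem{Lee} K. Lee, \emph{The singularities of the principal component of the
Hilbert scheme of points}, J. Algebra \textbf{324} (2010).
\bibitem{Ram} R. Ramkumar, \emph{Hilbert schemes with two Borel-fixed points},
J. Algebra \textbf{617} (2023).
\bibitem{SS} R. Skjelnes and G. G. Smith, \emph{Smooth Hilbert schemes: their
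classification and geometry}, J. Reine Angew. Math. \textbf{794} (2023).
\end{thebibliography}
\end{document}
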